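\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A superlinear excess of rational periodic points]{H\'enon maps with a superlinear excess of rational periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
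We prove that there is an absolute constant $c>0$ such that, for every sufficiently large integer $d$, some H\'enon map of degree $d$ over $\Q$ has at least $d^2+d^{1+c}$ rational periodic points. This improves the bound $(d-4)^2$ obtained for odd $d$ by Kim, Krieger, Postolache and Szeto, and shows that a uniform bound for rational periodic points of H\'enon maps cannot have the form $d^2+O(d)$. The main step is an interpolation theorem for polynomials with distinct rational roots. We also give, in every degree $d\geq 2$, an explicit H\'enon map with more than $(d+2)^2$ integral periodic points.
\end{abstract}

\maketitle

\section{Introduction}

An endomorphism of $\PP^n$ of degree $d\geq 2$ over a number field $K$ has finitely many $K$-rational preperiodic points \cite{No}. Morton and Silverman \cite{MS} conjectured that their number is bounded in terms of $n$, $d$ and $[K:\Q]$. While the conjecture remains open, one can ask how large such a bound would have to be. For polynomials of degree at most $d$ over $\Q$, Lagrange interpolation produces $d+1$ rational preperiodic points. Doyle and Hyde \cite{DH}, sharpening a result of Cohen, Shpilka and Tal \cite{CST}, raised this to $d+\max(6,\lfloor\log_2 d\rfloor)$.

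The same questions arise for a \emph{H\'enon map of degree $d$},
$$h(x,y)=(y,-\delta x+p(y)),\qquad \deg p=d\geq 2,\quad \delta\neq 0.$$
Such a map has finitely many periodic points over any number field \cite{Si,Ka}, and a uniform bound is again expected \cite{XH}; see \cite{In,Kr} for the quadratic case. Let $N(d)$ be the supremum of the number of rational periodic points of a H\'enon map of degree $d$ over $\Q$. Ingram asked in \cite{XH} whether this number can grow faster than $d$. Kim, Krieger, Postolache and Szeto \cite{KKPS} showed that it can: using the polynomials of Doyle and Hyde, they proved that $N(d)\geq (d-4)^2$ for odd $d\geq 3$. To our knowledge this is the best bound in the literature. Their computations with shifted maps, for $d\leq 299$, reach $d^2+4d+1$ points.

There is a reason for all of these counts to be $d^2+O(d)$. If the periodic points have $m$ different coordinates, then there are at most $m^2$ of them, and the value of $p$ at each coordinate must have the form $x'+\delta x$ for two of the coordinates $x,x'$. Interpolation controls only $d+1$ values of $p$. To go further one needs an unbounded number of additional coincidences, and they must be compatible with keeping nearly all of the $m^2$ pairs periodic.

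\begin{question}
Is $N(d)\leq d^2+O(d)$?
\end{question}

Our main theorem answers this in the negative, by a power of $d$.

\begin{mthm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every sufficiently large integer $d$ there is a polynomial $p\in\Q[y]$ of degree $d$ such that the H\'enon map
$$h(x,y)=(y,-x+p(y))$$
has at least $d^2+d^{1+c}$ rational periodic points.
\end{mthm}

The polynomials in Theorem \ref{thm:main} are not explicit. The following elementary result covers every degree. It already exceeds both the proved bound and the computed counts of \cite{KKPS}.

\begin{mthm}\label{thm:explicit}
For every $d\geq 2$, the H\'enon map
$$(x,y)\mapsto\left(y,\,-x+\binom{y}{d}+d-1\right)$$
has at least $(d+2)^2+1$ periodic points in $\Z^2$, and at least $(d+2)^2+4$ if $d$ is odd.
\end{mthm}

In Theorem \ref{thm:main}, the polynomial $p$ has $d$ distinct rational roots, placed symmetrically about $0$. The map $h$ acts on pairs of roots as a quarter turn, which accounts for $d^2$ periodic points. Further points at which $p$ takes suitable nonzero values each contribute on the order of $d$ more. Since a missing or repeated root would cost about $2d$ periodic points, these values must be prescribed while all the roots stay rational and simple. This is the main part of the proof.

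\begin{mthm}\label{thm:interp}
There is an absolute constant $C$ with the following property. For every sufficiently large multiple $k$ of $4$ there are a set $S=-S$ of $k$ rational numbers and an integer $n\leq k^C$ such that, for every function $\phi:S\to\Q^\times$ and every finite set $Z\subset\Q$, some polynomial $P\in\Q[x]$ of degree $n$ satisfies:
\begin{enumerate}
\item $P(b)=\phi(b)$ for all $b\in S$;
\item the roots $a_1,\dots,a_n$ of $P$ lie in $\Q\setminus Z$, and the $2n$ numbers $\pm a_i$ are distinct.
\end{enumerate}
\end{mthm}

If poles were allowed, such a statement would follow from the existence of small sets of lattice points with equal projections in many directions. We obtain these by the pigeonhole argument of Alpers and Larman \cite{AL}. To remove the poles, we construct a short list of M\"obius transformations under which all points of $S$ have the same multiset of images. For this we take $S$ to consist of the slopes of lattice vectors lying very near a circle. The list is found first with real weights, which are then rounded. The rounding follows the pattern of iterative absorption in design theory \cite{GKLO}, and Lemma \ref{lem:signed} plays the role of local decodability in \cite{KLP}. Repeated roots are separated by means of the sunflower theorem of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

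The constant $c$ produced by the proof is small, and we have not tried to optimize it. Our results do not improve the leading coefficient: we do not know whether $N(d)/d^2\to 1$.

The paper is organized as follows. Section 2 collects the facts we need about projections and constructs the set $S$. Section 3 contains the estimates that produce the list of M\"obius transformations. Theorem \ref{thm:interp} is proved in Section 4, and Theorems \ref{thm:main} and \ref{thm:explicit} in Section 5.

\section{Background}

In this section we choose the interpolation nodes and introduce balanced lists of matrices. In Sections 2--4, $k$ is a sufficiently large multiple of $4$, and
$$R=k^{14},\qquad v=k^6+1,\qquad \sigma=3k^{-6},\qquad \eta=k^{-3}.$$
All implied constants are absolute. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm on $\R^2$, and put $(r,s)^\perp=(-s,r)$. The matrix of the map $\xi\mapsto\langle u,\xi\rangle x$ is denoted $x\otimes u$, and $\|\cdot\|$ is the Euclidean norm on $M_2(\R)\cong\R^4$.

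\subsection{Sets with equal projections}

Let $x\in\Z^2$ be nonzero. The \emph{$x$-projection} of a finite set $\Sigma\subset\Z^2$ is the multiset of the numbers $\langle u,x\rangle$ with $u\in\Sigma$. A finitely supported function $\epsilon:\Z^2\to\Z$ is \emph{$x$-null} if its sum over every line $\langle u,x\rangle=\mathrm{const}$ is zero.

A \emph{sunflower with $n$ petals} is a family of $n$ distinct sets whose pairwise intersections are all equal. We use the theorem of \cite{ALWZ} in the form obtained, after work of Rao \cite{Ra}, by Bell, Chueluecha and Warnke.

\begin{theorem}[{\cite[Theorem 1]{BCW}}]\label{thm:sunflower}
There is a constant $C_0$ such that, for all $n,j\geq 2$, every family of at least $(C_0n\log j)^j$ distinct sets of size $j$ contains a sunflower with $n$ petals.
\end{theorem}

\begin{lemma}\label{lem:projections}
Let $X$ be a nonempty set of nonzero vectors in $\Z^2$ of length at most $H$.
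\begin{enumerate}
\item If $N$ is a positive integer with $N>2H|X|\log_2(N+1)$, then there is a nonzero function $\{1,\dots,N\}^2\to\{0,\pm1\}$ which is $x$-null for every $x\in X$.
\item For every $n\geq 2$ there are pairwise disjoint nonempty sets $\Sigma_1,\dots,\Sigma_n\subset\Z^2$, of size at most $(nH)^{O(1)}$, which have the same $x$-projection for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{1,\dots,N\}^2$ the function $\langle\cdot,x\rangle$ takes at most $2HN$ values, each at most $N$ times. So the subsets of this square fall into at most $(N+1)^{2HN|X|}$ classes according to their projections. In (1) this number is less than $2^{N^2}$, and we subtract the indicator functions of two sets in the same class.

For (2), take $N=m^2$ and $j=m^3$, where $m\geq 2H|X|\log_2(m^2+1)$ and $m\geq 2C_0n\log j$. Since $|X|\leq 9H^2$, this is possible with $2\leq m\leq (nH)^{O(1)}$. There are $\binom{m^4}{j}\geq m^j$ subsets of size $j$ and at most $2^j$ classes. By Theorem \ref{thm:sunflower}, some class contains a sunflower with $n$ petals made of sets of size $j$. Remove the common intersection from each of its members.
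\end{proof}

\subsection{The interpolation nodes}\label{subsec:nodes}

For $1\leq j\leq k/4$, let $s_j$ be the least odd multiple of $v^2$ which is at least $(\frac14+\frac{j}{2k})R$. Then
$$s_j/R=\tfrac14+\tfrac{j}{2k}+O(k^{-2})<0.38.$$
Put $\rho_j=(R^2-s_j^2)^{1/2}$ and $\rho_j'=(R^2-4s_j^2)^{1/2}$. Let $t_j$ be the largest odd integer with $2\rho_j-t_js_j/v\geq\rho_j'$, so that $0<t_j\leq 8v$. Given integers $r_j\in[\rho_j,\rho_j+R/v]$ with $\gcd(r_j,s_j)=1$, define
$$r_j'=2r_j-t_js_j/v,\qquad B_j=\{(\pm r_j,s_j),\ (\pm r_j',2s_j)\},\qquad B=\bigcup_j B_j.$$
The relation between $r_j$ and $r_j'$ will be used in Section 5.

We have $r_j'\in[\rho_j',\rho_j'+3R/v]$. Also $r_j'$ is odd and every prime factor of $s_j$ divides $s_j/v$, so $\gcd(r_j',2s_j)=1$. Thus $B$ consists of $k$ primitive vectors, and
\begin{equation}\label{eq:circle}
R\leq|\beta|\leq e^{\sigma}R\qquad(\beta\in B).
\end{equation}
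Their mutual distances are $\gg R/k$ and their second coordinates are at least $R/4$. Hence the lines they span meet at angles $\gg 1/k$, and
\begin{equation}\label{eq:separated}
|\langle\beta,\beta'\rangle|\leq(1-5\eta)R^2,\qquad 0<|\langle\beta^\perp,\beta'\rangle|\leq 2R^2\qquad(\beta\neq\beta'\text{ in }B).
\end{equation}

\begin{lemma}\label{lem:nodes}
The $r_j$ can be chosen so that, for each $\beta\in B$, there is a function $\epsilon_\beta:\Z^2\to\Z\cap[-8,8]$ with the following properties:
\begin{enumerate}
\item $\epsilon_\beta(0)=-1$, and all other points $u$ of its support satisfy $|u|\leq R^2$ and $\langle u,\beta\rangle>0$;
\item $\epsilon_\beta$ is $\beta'$-null for every $\beta'\in B\setminus\{\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By inclusion--exclusion, the number of possible values of $r_j$ is at least
$$\frac{R}{v}\cdot\frac{\varphi(s_j)}{s_j}-2\sqrt{s_j}\geq k^7,$$
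where we use that Euler's function satisfies $\varphi(s)/s\gg1/\log s$. Choose the $r_j$ uniformly and independently.

Fix $j$ and condition on the $r_i$ with $i\neq j$. Lemma \ref{lem:projections}(1), with $X=B\setminus B_j$, $H=2R$ and $N=k^2R$, gives a function $\epsilon$ which does not depend on $r_j$. Let $\Pi$ be the convex hull of its support. Call $\beta\in B_j$ \emph{bad} if $\langle\cdot,\beta\rangle$ attains its minimum on $\Pi$ at more than one point. In that case $\Pi$ has an edge perpendicular to $\beta$, and this edge has length at least $R$ because $\beta$ is primitive. The perimeter of $\Pi$ is at most $4N$, so at most $4k^2$ edges are this long. The direction of any member of $B_j$ determines $r_j$. Therefore $B_j$ contains a bad vector with probability at most $4k^{-5}$, and for some choice of the $r_j$ no vector of $B$ is bad.

Now let $\beta\in B_j$, with $\epsilon$ as above. The function $\langle\cdot,\beta\rangle$ has a unique minimum on the support of $\epsilon$, and $\epsilon=\pm1$ there. For each of the three other vectors $\beta'\in B_j$ in turn, replace $\epsilon(u)$ by $\epsilon(u)-\epsilon(u-\beta'^\perp)$. This makes $\epsilon$ $\beta'$-null and keeps it null for the earlier vectors. It also preserves the property of the minimum, since $\langle\beta'^\perp,\beta\rangle\neq0$. The final support has diameter at most $2N+6R\leq R^2$. Translate the minimum to the origin and adjust the sign.
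\end{proof}

We fix such a choice, and set
$$S=\{r/s:(r,s)\in B\}.$$
Let $U_\beta$ be the support of $\epsilon_\beta$ with the origin removed. For $\beta'\neq\beta$ and any function $\psi$ with values in an abelian group, Lemma \ref{lem:nodes} gives
\begin{equation}\label{eq:null}
\sum_{u\in U_\beta}\epsilon_\beta(u)\,\psi(\langle u,\beta'\rangle)=\psi(0),\qquad\text{and in particular}\qquad\sum_{u\in U_\beta}\epsilon_\beta(u)=1.
\end{equation}

\subsection{Balanced lists}

For nonzero $x\in\Z^2$, let $[x]$ be its class in $\PP^1(\Q)$. The \emph{height} of a point of $\PP^1(\Q)$ is the length of a primitive vector representing it. A list $\gamma_1,\dots,\gamma_n$ of nonsingular matrices in $M_2(\Z)$, with repetitions allowed, is \emph{balanced} if the multiset $\{[\gamma_1\beta],\dots,[\gamma_n\beta]\}$ is the same for all $\beta\in B$.

To express this condition linearly, put $o=[(1,0)]$. Let $\cD$ be the abelian group with generators $(\alpha,\beta)\in\PP^1(\Q)\times B$ and relations
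$$\sum_{\beta\in B}(\alpha,\beta)=0\quad\text{for all }\alpha,\qquad (o,\beta)=0\quad\text{for all }\beta.$$
Fix $\beta_0\in B$. The generators with $\alpha\neq o$ and $\beta\neq\beta_0$ form a basis of $\cD$, and we write $|\cdot|_1$ for the $\ell^1$-norm in this basis. Let $\cD_H$ be the subgroup generated by the $(\alpha,\beta)$ with $\alpha$ of height at most $H$.

Call $\gamma\in M_2(\Z)$ \emph{admissible} if $\gamma\beta\neq0$ for all $\beta\in B$, and in that case put
$$\Phi(\gamma)=\sum_{\beta\in B}([\gamma\beta],\beta)\in\cD.$$
Then $|\Phi(\gamma)|_1\leq2k$, and $\Phi(\gamma)=0$ if $\gamma$ is singular. A list of nonsingular matrices is balanced exactly when $\sum_i\Phi(\gamma_i)=0$. Indeed, this equation says that the multiplicity of each $\alpha\neq o$ is independent of $\beta$, and the same then holds for $o$ by counting.

If negative coefficients are permitted, a single generator is easy to reach.

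\begin{lemma}\label{lem:signed}
Let $\beta\in B$ and let $x,y\in\Z^2$ be linearly independent. The matrices $\gamma_u=x\otimes u+y\otimes\beta^\perp$, for $u\in U_\beta$, are distinct and nonsingular, and
$$\sum_{u\in U_\beta}\epsilon_\beta(u)\Phi(\gamma_u)=([x],\beta)-([y],\beta).$$
\end{lemma}

\begin{proof}
The vectors $u$ and $\beta^\perp$ are independent because $\langle u,\beta\rangle\neq0$, so $\gamma_u$ is nonsingular. We have $\gamma_u\beta=\langle u,\beta\rangle x$ and $\gamma_u\beta'=\langle u,\beta'\rangle x+\langle\beta^\perp,\beta'\rangle y$. By \eqref{eq:null} the sum equals $([x],\beta)+\sum_{\beta'\neq\beta}([y],\beta')$, which is $([x],\beta)-([y],\beta)$.
\end{proof}

\section{Estimates for balanced lists}

The purpose of this section is to find a relation among the $\Phi(\gamma)$ in which all coefficients are positive.

\begin{theorem}\label{thm:balanced}
There is a nonempty balanced list of at most $k^{O(1)}$ matrices, each of norm at most $k^{O(1)}$.
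\end{theorem}

Let $\cG_H$ be the set of admissible matrices with $|\gamma\beta|\leq H$ for all $\beta\in B$. Then $\Phi(\cG_H)\subset\cD_H$. A matrix is determined by the images of two members of $B$, so $|\cG_H|\leq81H^4$ for $H\geq1$.

We will twice need matrices with a prescribed value at one node. Let $\beta\in B$ and $x\in\Z^2$. Since $\beta$ is primitive, some integer matrix sends $\beta$ to $x$. Hence there is $y_0\in\R^2$ such that all the matrices
\begin{equation}\label{eq:fibre}
\gamma=|\beta|^{-2}\,x\otimes\beta+(y-y_0)\otimes\beta^\perp\qquad(y\in\Z^2)
\end{equation}
are integral and satisfy $\gamma\beta=x$. By \eqref{eq:circle} and \eqref{eq:separated}, for each $\beta'\neq\beta$ they satisfy
\begin{equation}\label{eq:inward}
\gamma\beta'=x_0+m(y-y_0),\qquad |x_0|\leq(1-5\eta)|x|,\quad 0<|m|\leq2R^2,
\end{equation}
where $x_0\in\R^2$ and $m\in\Z$ do not depend on $y$. If $x\neq0$, fewer than $k$ values of $y$ give a matrix which is not admissible.

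\subsection{Lattice points in balls}

A coset of a subgroup of $\Z^2$, or of $M_2(\Z)$, has \emph{period} $Q$ if the subgroup contains $Q\Z^2$, or $QM_2(\Z)$. Let $\Gamma\subset\Z^2$ be a coset of period $Q$, let $x_0\in\R^2$, and let $\rho\geq4Q$. We denote by $\nu(\Gamma,x_0,\rho)$ the probability measure on $\Gamma$ whose weights are proportional to
$$w(x)=\max\left(0,\,1-|x-x_0|^2/\rho^2\right).$$
Each coset of $Q\Z^2$ has $\asymp\rho^2/Q^2$ points in each of the discs of radius $\rho/2$ and $\rho$ about $x_0$. So the atoms of this measure are $O(Q^2/\rho^2)$, and the mean of $w$ over the points of $\Gamma$ in the larger disc is $\gg1$.

\begin{lemma}\label{lem:counting}
Let $\Lambda\subset M_2(\Z)$ be a coset of period $Q$, let $\gamma_0\in M_2(\R)$, and let $r\geq4QR$. Choose $\gamma$ uniformly among the points of $\Lambda$ with $\|\gamma-\gamma_0\|\leq r$. For every $\beta\in B$, the distribution of $\gamma\beta$ is within $O(QR/r)$ of $\nu(\Lambda\beta,\gamma_0\beta,r|\beta|)$ in total variation.
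\end{lemma}

\begin{proof}
Put $x_0=\gamma_0\beta$ and $\rho=r|\beta|$. Up to an isometry, $\gamma\mapsto\gamma\beta$ is $|\beta|$ times an orthogonal projection $\R^4\to\R^2$. Its fibre over $x$ misses the ball if $|x-x_0|>\rho$, and otherwise meets it in a disc of area $\pi r^2w(x)$. For $x\in\Lambda\beta$, the fibre meets $\Lambda$ in a translate of a fixed plane lattice. This lattice contains $Q\Z^2\otimes\beta^\perp$, so its Voronoi cell has diameter $O(QR)$. The number of points of $\Lambda$ in the disc is therefore $w(x)+O(QR/r)$ times a constant independent of $x$. Since the mean of $w$ is $\gg1$, the lemma follows on normalizing.
\end{proof}

\subsection{Real weights}

The next proposition is dual to the assertion that every element of $\cD_H$ is a positive real combination of the $\Phi(\gamma)$, $\gamma\in\cG_H$, of controlled size.

\begin{proposition}\label{prop:dual}
There is $H_0$ with $R^3\leq H_0\leq k^{O(1)}$ such that the following holds for all $H\geq H_0$. Let $f_\beta$, for $\beta\in B$, be real functions on the points of $\PP^1(\Q)$ of height at most $H$. Suppose that $\sum_\beta f_\beta=0$ and that
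$$F(\gamma):=\sum_{\beta\in B}f_\beta([\gamma\beta])\geq-1\qquad\text{for all }\gamma\in\cG_H.$$
Then $\max f_\beta-\min f_\beta\leq k^{O(1)}$ for every $\beta$.
\end{proposition}

\begin{proof}
Fix a prime $q$ with $R^4\leq q\leq2R^4$. By \eqref{eq:separated}, $q$ divides none of the numbers $\langle\beta^\perp,\beta'\rangle$ with $\beta\neq\beta'$. Regard $f_\beta$ as a function on the nonzero lattice vectors of length at most $H$, and subtract from it its mean over
$$Y=\{x\in\Z^2:0<|x|\leq H/q\}.$$
These means add up to zero, so neither $F$ nor the hypotheses change. Now set $f_\beta(0)=0$. This extends $F$ to all integer matrices with $\max_\beta|\gamma\beta|\leq H$. Put
$$K=\max_{\beta,x}|f_\beta(x)|,\qquad E=1+(2^{-k}+H^{-1})K.$$
Write $a\lesssim b$ if $a\leq k^{O(1)}b$. We will prove that $K\lesssim E$ whenever $H$ exceeds a fixed power of $k$. This suffices, because $k^{O(1)}(2^{-k}+H^{-1})\leq\frac12$ once $H_0$ is a large enough power of $k$.

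We will average over balls of radius $\gtrsim H$ contained in $\{\|\gamma\|\leq e^{-\sigma}H/R\}$, within cosets of period at most $k^{O(1)}$. In any such average, replacing the distributions of the $\gamma\beta$ by those of Lemma \ref{lem:counting} changes the mean of $F$ by $\lesssim E$. By the same lemma, the proportion of matrices which are not admissible is $\lesssim 1/H$. Hence
\begin{equation}\label{eq:negative}
\text{the mean of }\max(-F,0)\text{ is }\lesssim E.
\end{equation}

\smallskip
\noindent\emph{Step 1. We show that}
\begin{equation}\label{eq:step1}
\sum_{\|\gamma\|\leq(1-\eta)H/R}|F(\gamma)|\lesssim EH^4.
\end{equation}
Put $\lambda=\log q$, $T=\log H-\sigma$ and $\theta_\beta=\log(|\beta|/R)\in[0,\sigma]$. Define
$$g_\beta(t)=\int f_\beta\,d\nu(\Z^2,0,e^t),\qquad\Delta_\beta(t)=g_\beta(t)-g_\beta(t-\lambda),\qquad M(t)=\sum_\beta g_\beta(t+\theta_\beta).$$
For $T-2\lambda\leq t\leq T$, the mean of $F$ over the integer matrices with $\|\gamma\|\leq e^t/R$ is $M(t)$, up to an error $\lesssim E$.

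Next, average over the same ball in the lattice $\Lambda_\beta=\{\gamma\in M_2(\Z):\gamma\beta\in q\Z^2\}$. It contains $qM_2(\Z)$ and $\Z^2\otimes\beta^\perp$, so $\Lambda_\beta\beta=q\Z^2$ and $\Lambda_\beta\beta'=\Z^2$ for $\beta'\neq\beta$. Since $f_\beta(qx)=f_\beta(x)$, the mean of $F$ is now $M(t)-\Delta_\beta(t+\theta_\beta)$, up to an error $\lesssim E$. By \eqref{eq:negative} there is a number $0\leq E_1\lesssim E$ such that $\widetilde M=M+E_1$ satisfies
$$\widetilde M(t)\geq0,\qquad\Delta_\beta(t+\theta_\beta)\leq\widetilde M(t)\qquad(T-2\lambda\leq t\leq T,\ \beta\in B).$$

Let $I(t)=\int_{t-\sigma}^t\widetilde M$. Since $\sum_\beta g_\beta=0$, for $T-1\leq t\leq T$ we have
$$\int_{t-\lambda}^tM=\sum_\beta\left(\int_{t-\lambda}^tg_\beta+\int_t^{t+\theta_\beta}\Delta_\beta\right)=\sum_\beta\int_t^{t+\theta_\beta}\Delta_\beta\leq kI(t).$$
Consequently $\sum_{i=1}^{2k}I(t-i\sigma)\leq kI(t)+\lambda E_1$, and some $t'\in[t-2k\sigma,t]$ has
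$$I(t')\leq\tfrac12I(t)+\lambda E_1.$$
Apply this $k$ times, starting from $I(T)\leq\sigma(kK+E_1)$. We reach a point $t\geq T-2k^2\sigma$ with $I(t)\lesssim E$, and hence a point $t^*\in[T-3k^2\sigma,T]$ with $M(t^*)\lesssim E$. By \eqref{eq:negative}, the mean of $|F|$ over the ball $\|\gamma\|\leq e^{t^*}/R$ is $\lesssim E$. As $e^{t^*}\geq(1-4k^2\sigma)H\geq(1-\eta)H$, this proves \eqref{eq:step1}.

\smallskip
\noindent\emph{Step 2. We show that, for every $\beta\in B$,}
\begin{equation}\label{eq:step2}
\sum_{x\in Y}|f_\beta(x)|\lesssim EH^2.
\end{equation}
For independent $x,y\in Y$, the computation of Lemma \ref{lem:signed} gives
$$f_\beta(x)-f_\beta(y)=\sum_{u\in U_\beta}\epsilon_\beta(u)F(x\otimes u+y\otimes\beta^\perp).$$
For dependent $x,y$ the left side is zero. The matrices on the right have norm at most $2H/R^2$, and for fixed $u$ each of them determines $(x,y)$. By \eqref{eq:step1}, $\sum_{x,y\in Y}|f_\beta(x)-f_\beta(y)|\lesssim EH^4$. Since $f_\beta$ has mean zero on $Y$ and $|Y|\gtrsim H^2$, we obtain \eqref{eq:step2}.

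\smallskip
\noindent\emph{Step 3. Let $\Gamma\subset\Z^2$ be a coset of $m\Z^2$, where $0<|m|\leq2R^2$. Let $|x_0|\leq(1-5\eta)H$ and $H/R^3\leq\rho\leq\eta H$. We show that, for every $\beta\in B$,}
\begin{equation}\label{eq:step3}
\left|\int f_\beta\,d\nu(\Gamma,x_0,\rho)\right|\lesssim E.
\end{equation}
Put $\Gamma'=\Gamma\cap q\Z^2$, which is nonempty since $q\nmid m$. Let $\Lambda$ and $\Lambda'$ be the sets of integer matrices with $\gamma\beta\in\Gamma$ and $\gamma\beta\in\Gamma'$ respectively. They are cosets of period $|m|q$, with $\Lambda\beta=\Gamma$ and $\Lambda'\beta=\Gamma'$. For $\beta'\neq\beta$ we have $\Lambda\beta'=\Lambda'\beta'$. Indeed, adding $my\otimes\beta'^\perp$ to $\gamma\in\Lambda$ leaves $\gamma\beta'$ fixed and changes $\gamma\beta$ by $m\langle\beta'^\perp,\beta\rangle y$, which runs over all classes modulo $q$ as $y$ runs over $\Z^2$.

The ball with centre $|\beta|^{-2}x_0\otimes\beta$ and radius $\rho/|\beta|$ lies inside the ball of \eqref{eq:step1}, and it contains $\gtrsim H^4$ points of each of $\Lambda$ and $\Lambda'$. So the mean of $|F|$ over either set of points is $\lesssim E$. Apply Lemma \ref{lem:counting} to the two means of $F$ and subtract. The terms with $\beta'\neq\beta$ cancel, leaving
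$$\left|\int f_\beta\,d\nu(\Gamma,x_0,\rho)-\int f_\beta\,d\nu(\Gamma',x_0,\rho)\right|\lesssim E.$$
The second measure is supported on $qY\cup\{0\}$ and has atoms $\lesssim H^{-2}$. By \eqref{eq:step2}, the second integral is $\lesssim E$ in absolute value. This proves \eqref{eq:step3}.

\smallskip
\noindent\emph{Step 4. We show that $K\lesssim E$.}
Let $\beta\in B$ and $x\in\Z^2$ with $0<|x|\leq H$. Take $\gamma$ as in \eqref{eq:fibre}, with $y$ distributed according to $\nu(\Z^2,y_0,H/R^3)$. By \eqref{eq:inward}, for each $\beta'\neq\beta$ the distribution of $\gamma\beta'$ is one of the measures of Step 3, with $\rho=|m|H/R^3$. So the mean of $F(\gamma)$ is $f_\beta(x)$, up to an error $\lesssim E$. On the other hand, $\gamma\in\cG_H$ except with probability $\lesssim H^{-2}$, so the mean of $-F(\gamma)$ is $\lesssim E$. Hence $-f_\beta(x)\lesssim E$ for all $\beta$ and $x$. Since $\sum_\beta f_\beta=0$, it follows that $K\lesssim E$.
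\end{proof}

\begin{corollary}\label{cor:real}
Let $H\geq H_0$ and $z\in\cD_H$. Then $z=\sum_{\gamma\in\cG_H}w_\gamma\Phi(\gamma)$ in $\cD_H\otimes\R$, for some real numbers $w_\gamma\geq0$ with $\sum_\gamma w_\gamma\leq k^{O(1)}|z|_1$.
\end{corollary}

\begin{proof}
Let $\mathcal{C}$ be the convex hull of $0$ and $\Phi(\cG_H)$. If a linear functional $f$ is at least $-1$ on $\mathcal{C}$, then Proposition \ref{prop:dual} applies to the functions $f_\beta(\alpha)=f((\alpha,\beta))$. These vanish at $o$, so $|f((\alpha,\beta))|\leq K_1$ for a number $K_1=k^{O(1)}$ independent of $f$. By the hyperplane separation theorem, $\pm(\alpha,\beta)\in K_1\mathcal{C}$ for every generator of $\cD_H$.
\end{proof}

\subsection{Integer weights}

Rounding the weights leaves an error whose size does not depend on $z$. We can therefore move the error to smaller and smaller heights without letting it grow.

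\begin{lemma}\label{lem:descent}
Let $H\geq H_0$ and $z\in\cD_H$. There is a list of at most $k^{O(1)}(|z|_1+H^4)$ matrices $\gamma_i\in\cG_H$ such that $z'=z-\sum_i\Phi(\gamma_i)$ satisfies
$$z'\in\cD_{(1-\eta)H},\qquad|z'|_1\leq k^4H^4.$$
\end{lemma}

\begin{proof}
Start with $\lfloor w_\gamma\rfloor$ copies of each $\gamma\in\cG_H$, where the $w_\gamma$ come from Corollary \ref{cor:real}. The remainder is an element of $\cD_H$ of norm at most $2k|\cG_H|\leq162kH^4$. Using $-(\alpha,\beta)=\sum_{\beta'\neq\beta}(\alpha,\beta')$, write it as a sum of at most $162k^2H^4$ generators $([x],\beta)$ with $|x|\leq H$, all with coefficient $+1$.

For each such term, add to the list an admissible matrix $\gamma$ of the form \eqref{eq:fibre} with $|y-y_0|\leq k$. One exists because there are more than $k$ such $y$. By \eqref{eq:inward},
$$|\gamma\beta'|\leq(1-5\eta)H+2kR^2\leq(1-\eta)H\qquad(\beta'\neq\beta).$$
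Thus $\gamma\in\cG_H$, and $([x],\beta)-\Phi(\gamma)$ is an element of $\cD_{(1-\eta)H}$ of norm at most $2k$. Summing gives $|z'|_1\leq324k^3H^4\leq k^4H^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Apply Lemma \ref{lem:signed} to each basis element $([x],\beta)$ of $\cD_{H_0}$, with $x$ primitive and $y=(1,0)$. Let $\cN$ be the set of all matrices which occur. It is a nonempty set of at most $k^{O(1)}$ nonsingular matrices. It lies in $\cG_{H_1}$ for some $H_1=(1-\eta)^{-J}H_0$, where both $H_1$ and the integer $J\geq0$ are at most $k^{O(1)}$. Every $z'\in\cD_{H_0}$ can be written as
\begin{equation}\label{eq:absorb}
z'=\sum_{\gamma\in\cN}a_\gamma\Phi(\gamma),\qquad a_\gamma\in\Z,\quad|a_\gamma|\leq8|z'|_1.
\end{equation}

Put $W=\lfloor8k^4H_0^4\rfloor+1$ and $z=-W\sum_{\gamma\in\cN}\Phi(\gamma)$. Starting from $z$, apply Lemma \ref{lem:descent} successively with $H=H_1,(1-\eta)H_1,\dots,H_0$. We obtain at most $k^{O(1)}$ matrices $\gamma_i\in\cG_{H_1}$ with $z=\sum_i\Phi(\gamma_i)+z'$, where $z'\in\cD_{H_0}$ and $|z'|_1\leq k^4H_0^4$. By \eqref{eq:absorb},
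$$\sum_i\Phi(\gamma_i)+\sum_{\gamma\in\cN}(W+a_\gamma)\Phi(\gamma)=0,$$
and $0<W+a_\gamma<2W$ for all $\gamma\in\cN$. The singular $\gamma_i$ contribute nothing, and deleting them leaves the required list.
\end{proof}

\section{Interpolation with rational roots}

In this section we prove Theorem \ref{thm:interp} for the set $S$ of Subsection \ref{subsec:nodes}. A \emph{linear form} will be a nonzero linear form $\ell$ on $\Q^2$. Its \emph{root} is the solution $a$ of $\ell(a,1)=0$, or $\infty$ if there is none. A product of linear forms \emph{avoids} a finite set $Z\subset\Q$ if the roots $a_1,\dots,a_n$ of its factors lie in $\Q\setminus Z$ and the $2n$ numbers $\pm a_i$ are distinct.

\subsection{Inverting a linear form}

A balanced list allows us to replace the reciprocal of a linear form by a product of linear forms. On $B$, the two differ only by fixed constants.

\begin{lemma}\label{lem:inverse}
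There are an integer $n_1\leq k^{O(1)}$, constants $\kappa_\beta\in\Q^\times$ for $\beta\in B$, and a finite set $Z_0\subset\Q$ with the following property. If $\ell$ is a linear form with root in $\Q\setminus Z_0$ and $Z\subset\Q$ is finite, then there is a product $G$ of $n_1$ linear forms which avoids $Z$ and satisfies
$$\ell(\beta)G(\beta)=\kappa_\beta\qquad\text{for all }\beta\in B.$$
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_N$ be the list of Theorem \ref{thm:balanced}; necessarily $N\geq2$. Let $x_1,\dots,x_N$ be primitive vectors representing the common multiset of images. For each $\beta\in B$ there are a permutation $\pi_\beta$ and nonzero integers $c_{i,\beta}$ with $\gamma_i\beta=c_{i,\beta}\,x_{\pi_\beta(i)}$.

By Lemma \ref{lem:projections}(2), there are disjoint sets $\Sigma_1,\dots,\Sigma_N\subset\Z^2$ of a common size $1\leq m\leq k^{O(1)}$ which have the same $x_j$-projection for every $j$. After translating them all by one vector, we may assume that $0\in\Sigma_1$. For $w\in\Q^2$ and $t\in\Q$, put
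$$\ell_{i,u}(\xi)=\langle w+tu,\gamma_i\xi\rangle\qquad(1\leq i\leq N,\ u\in\Sigma_i).$$
The product $\prod_{u\in\Sigma_i}\langle w+tu,x_j\rangle$ does not depend on $i$. Therefore
$$\prod_{i=1}^N\prod_{u\in\Sigma_i}\ell_{i,u}(\beta)=\kappa_\beta\,\omega(w,t),\quad\text{where}\quad\kappa_\beta=\prod_{i=1}^Nc_{i,\beta}^m,\quad\omega(w,t)=\prod_{j=1}^N\prod_{u\in\Sigma_1}\langle w+tu,x_j\rangle.$$
Choose $w$ so that $\ell_{1,0}=\ell$. We will take $G$ to be $\omega(w,t)^{-1}$ times the product of the other $n_1=Nm-1$ forms, absorbing the scalar into one factor. It remains to choose $Z_0$ and $t$.

Consider the following finitely many homogeneous polynomials in $(w,t)$:
\begin{itemize}
\item $\omega(w,t)$;
\item $\det(w,u)$, for each nonzero $u\in\bigcup_i\Sigma_i$;
\item $\det\big(\gamma_i^{\mathsf T}(w+tu),\,D\gamma_{i'}^{\mathsf T}(w+tu')\big)$, for $(i,u)\neq(i',u')$ and $D=\mathrm{diag}(1,\pm1)$.
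\end{itemize}
None of them is the zero polynomial. To see this for the third kind, suppose that one vanishes identically. Setting $t=0$ shows that $\gamma_i^{\mathsf T}$ and $D\gamma_{i'}^{\mathsf T}$ are proportional. Then $\det(w+tu,w+tu')$ vanishes identically, so $u=u'$. This is impossible because the $\Sigma_i$ are disjoint.

It follows that, for $w$ outside finitely many lines through the origin, all of these are nonzero as polynomials in $t$. The excluded lines correspond to finitely many roots of $\ell$, and we let $Z_0$ be the set of those in $\Q$. For any other $w$, the polynomials of the second kind ensure that each root of $G$ is a nonconstant M\"obius function of $t$. Those of the third kind ensure that two roots are equal or opposite for only finitely many $t$. So for all but finitely many $t\in\Q$ we have $\omega(w,t)\neq0$, no root of $G$ lies in $Z\cup\{0,\infty\}$, and $G$ avoids $Z$.
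\end{proof}

\subsection{Prescribing the values}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
For $\beta\in B$ and $t\in\Q^\times$, put
$$V_{\beta,t}(\xi)=\prod_{u\in U_\beta}\langle tu+\beta^\perp,\xi\rangle^{\epsilon_\beta(u)}.$$
Since $u$ and $\beta^\perp$ are independent, the root of each factor is a nonconstant M\"obius function of $t$. So for $t$ outside a fixed finite set, all these roots lie in $\Q\setminus(Z_0\cup S)$. For such $t$, the identities \eqref{eq:null}, applied in the group $\Q^\times$, give
$$V_{\beta,t}(\beta)=t\prod_{u\in U_\beta}\langle u,\beta\rangle^{\epsilon_\beta(u)},\qquad V_{\beta,t}(\beta')=\langle\beta^\perp,\beta'\rangle\quad(\beta'\neq\beta).$$

Let numbers $c_\beta\in\Q^\times$ be given. Write $c_\beta=t_\beta t_\beta'$ with both factors outside the excluded finite set, and put $V=\prod_\beta V_{\beta,t_\beta}V_{\beta,t_\beta'}$. Then $V(\beta)=\kappa_\beta'c_\beta$ for all $\beta\in B$, and $V$ is a product of $n_+$ linear forms divided by a product of $n_-$ linear forms. Here $\kappa_\beta'\in\Q^\times$ and $n_\pm\leq k^{O(1)}$ do not depend on the numbers $c_\beta$.

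We now replace the factors of $V$ one at a time. A factor $1/\ell$ is replaced by the product $G$ of Lemma \ref{lem:inverse}, for which $G(\beta)=\kappa_\beta/\ell(\beta)$. For a factor $\ell$, we first take such a $G$ avoiding $Z_0$, and then apply the lemma again to each factor of $G$. This gives a product $G'$ of $n_1^2$ linear forms with $G'(\beta)=\kappa_\beta^{n_1-1}\ell(\beta)$, and we replace $\ell$ by $G'$. Each time the lemma supplies factors that we keep, we require them to avoid $Z$, the roots of all factors kept so far, and the negatives of those roots.

The result is a product $\widetilde P$ of $n=n_1n_-+n_1^2n_+\leq k^{O(1)}$ linear forms which avoids $Z$. It satisfies $\widetilde P(\beta)=\kappa_\beta''c_\beta$, where $n$ and $\kappa_\beta''\in\Q^\times$ are independent of $Z$ and of the numbers $c_\beta$. For $\beta=(r,s)$ we may therefore take $c_\beta=s^n\phi(r/s)/\kappa_\beta''$. Then $P(x)=\widetilde P(x,1)$ has the required properties.
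\end{proof}

\section{H\'enon maps with many periodic points}

In this section $h(x,y)=(y,-x+p(y))$, and $p$ has $d$ distinct rational roots forming a set $A=-A$. On $A\times A$ we have $h(x,y)=(y,-x)$, so these $d^2$ points are periodic. We look for periodic points outside $A\times A$.

\subsection{Large degrees}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $C\geq15$ in Theorem \ref{thm:interp}. Given a large integer $d$, let $k$ be the largest multiple of $4$ with $k^C\leq d/100$, and let $L$ be a prime with $d/10\leq L\leq d/5$. Then $n\leq d/100$ and $L>2R$. In the notation of Subsection \ref{subsec:nodes}, the positive elements of $S$ are
$$b_j=\frac{r_j}{s_j},\qquad b_j'=\frac{r_j'}{2s_j}=b_j-t_j\tau\qquad(1\leq j\leq k/4),\qquad\text{where }\tau=\frac1{2v}.$$
Put $\mu=t_1\tau/L$. We fill the gap between $b_j'$ and $b_j$ with an arithmetic progression, which is long for $j=1$ and short otherwise:
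$$I_1=\{b_1'+i\mu:0<i<L\},\qquad I_j=\{b_j'+i\tau:0<i<t_j\}\quad(j\geq2).$$
Every prime factor of $s_j$ divides $s_j/v$ and does not divide $2r_j$. So the elements of $b_j+\tau\Z$ have denominator $s_j$ or $2s_j$ in lowest terms. The elements of $I_1$ have denominator divisible by $L$. Hence the $I_j$ are sets of positive non-integers, disjoint from each other and from $S$. Their total size is at most $L+2kv\leq d/4$.

Adjoin a symmetric set of integers to $\bigcup_j(I_j\cup-I_j)$ to obtain a set $A_0=-A_0$ with exactly $d-2n$ elements. The polynomial $P_0(x)=\prod_{a\in A_0}(x-a)$ does not vanish on $S$. Apply Theorem \ref{thm:interp} with $Z=A_0$, taking $\phi=1$ on the negative elements of $S$. On the positive elements, choose $\phi$ so that
$$p(x)=P_0(x)P(x)P(-x)$$
takes the values
$$p(b_1)=\tau,\qquad p(b_1')=-\tau,\qquad p(b_j)=\mu,\qquad p(b_j')=-\mu\qquad(j\geq2).$$
Then $p$ has degree $d$, its roots form a set $A=-A$ of $d$ distinct rational numbers, and $p(-x)=(-1)^dp(x)$.

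We claim that $(a,b_j)$ is periodic whenever $j\geq2$ and $a\in I_1\setminus\{b_1'+\mu\}$. Suppose first that $d$ is even. Since $\mu-a\in-I_1\subset A$, the map $h$ has the cycle
$$(a,b_j)\mapsto(b_j,\mu-a)\mapsto(\mu-a,-b_j)\mapsto(-b_j,a)\mapsto(a,b_j).$$
Suppose now that $d$ is odd. Then $h$ commutes with $-\mathrm{id}$, so $g=-h^{\circ2}$ satisfies $g^{\circ2}=h^{\circ4}$. Explicitly,
$$g(x,y)=(x',\,y+p(x')),\qquad\text{where }x'=x-p(y).$$
As $p$ vanishes on $I_1$ and $I_j$, the map $g$ has a cycle which runs around a rectangle:
\begin{align*}
(b_1',b_j')&\mapsto(b_1'+\mu,b_j')\mapsto\dots\mapsto(b_1-\mu,b_j')\\
&\mapsto(b_1,b_j'+\tau)\mapsto\dots\mapsto(b_1,b_j)\\
&\mapsto(b_1-\mu,b_j)\mapsto\dots\mapsto(b_1'+\mu,b_j)\\
&\mapsto(b_1',b_j-\tau)\mapsto\dots\mapsto(b_1',b_j').
\end{align*}
This cycle contains $I_1\times\{b_j\}$, which proves the claim.

None of these points lies in $A\times A$. So $h$ has at least
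$$d^2+(k/4-1)(L-2)$$
rational periodic points. Since $k\gg d^{1/C}$ and $L\geq d/10$, the theorem follows with $c=1/(2C)$.
\end{proof}

\subsection{An explicit family}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Translating both coordinates by $(d-1)/2$ conjugates the given map to $h$ with
$$p(y)=\binom{y+(d-1)/2}{d}.$$
These centred binomial coefficients are the terms from which the polynomials of \cite{DH,KKPS} are built. Put $b=(d+1)/2$ and $X=\{-b,-b+1,\dots,b\}$. Then $p$ vanishes on $X\setminus\{\pm b\}$, and
$$p(b)=1,\qquad p(b+1)=2b,\qquad p(-y)=(-1)^dp(y).$$
Exactly two points of $X^2$ are sent outside $X^2$. One is $(-b,b)$. The other is $(b,-b)$ if $d$ is odd, and $(-b,-b)$ if $d$ is even. The first returns to $X^2$ after three steps:
$$(-b,b)\mapsto(b,b+1)\mapsto(b+1,b)\mapsto(b,-b).$$

If $d$ is odd, then $h$ commutes with $-\mathrm{id}$, so it maps the set
$$X^2\cup\{\pm(b,b+1),\ \pm(b+1,b)\}$$
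into itself. If $d$ is even, the preimage of $(-b,-b)$ is $(b+1,-b)$, so $h$ maps the set
$$\big(X^2\setminus\{(-b,-b)\}\big)\cup\{(b,b+1),\ (b+1,b)\}$$
into itself. Since $h$ is injective, all points of these finite sets are periodic. The sets have $(d+2)^2+4$ and $(d+2)^2+1$ elements respectively, and they lie in $\Z^2$ once the translation is undone.
\end{proof}

\end{document}
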